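\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\title{Spontaneous Stochasticity in Stochastic Soliton Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holm and Tyranowski observed numerically that Camassa-Holm (CH) peakons can pass through one another under a canonical Hamiltonian stochastic deformation (CH-SD) which puts independent noise into their positions. We determine the limit of this dynamics as the noise vanishes, for any number of peakons with arbitrary signs. The limit remains random. It is a weak solution of the deterministic CH equation in which each peakon-antipeakon collision multiplies the energy concentrated at the collision point by an independent factor with probability density $\sqrt{2v}/(\pi(1+v^2))$, $v>0$. This law depends neither on the initial data nor on the relative strengths of the noises. It has infinite mean, and a collision gains energy with probability $\frac12+\frac1\pi\log(1+\sqrt2)$. For two peakons we also prove that noise of any strength prevents blow-up, and that the probability of crossing in an overtaking collision is always positive, exponentially small for weak noise, and close to one for strong noise.
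\end{abstract}

\section{Introduction}

Two continuations of a solution of the Camassa-Holm (CH) equation \cite{CH} past wave breaking are in common use. In the \emph{conservative} one, the energy which concentrates at the breaking point is returned to the solution \cite{BC1,HR}. In the \emph{dissipative} one, it is removed \cite{BC2}. One may also interpolate by removing a prescribed fraction \cite{GHR}. The equation itself does not choose among these, so it is natural to ask which continuation is selected by a weak random perturbation.

Holm and Tyranowski \cite{HT} derived two such perturbations of the peakon solutions from a variational principle. Under \emph{parametric stochastic deformation} (P-SD), all peakons are carried by one stochastic vector field. Under the more general \emph{canonical Hamiltonian stochastic deformation} (CH-SD), in the sense of Bismut \cite{Bi}, each peakon may have its own noise. Their simulations of two overtaking peakons showed crossings under CH-SD and none under P-SD, and suggested that the crossing probability tends to one for strong noise. Subsequent analysis has concentrated on transport noise, for which wave breaking \cite{CrH}, peakon formation \cite{BCH} and global dissipative solutions \cite{GHKP} have been studied. We know of no rigorous results on CH-SD crossings, or on the zero-noise limit of CH-SD past a collision.

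Randomness which survives the removal of noise is called \emph{spontaneous stochasticity}. The classical example, for a non-Lipschitz ordinary differential equation, is due to Bafico and Baldi \cite{BB}. The closest Hamiltonian analogue of our problem is the collapse of three point vortices. It was studied numerically by Grotto, Romito and Viviani \cite{GRV}, and analysed further in \cite{Vort}. The limit found in \cite{GRV} is random but preserves the first integrals. For peakons we shall find that the Hamiltonian itself becomes random.

\paragraph{Objectives.} Our main objective is to identify the zero-noise limit of CH-SD for $N$ peakons with arbitrary signs, through all of their collisions. Our second objective is to prove quantitative versions of the crossing phenomena seen in \cite{HT} for two peakons.

\subsection{The stochastic peakon equations}

Scale lengths so that the Green's function is $K(x)=e^{-|x|}$, and put
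\[
u(x,t)=\sum_{a=1}^N p_aK(x-q_a),\qquad H=\frac12\sum_{a,b}p_ap_bK(q_a-q_b)=\frac14\|u\|_{H^1}^2 .
\]
We call $\|u\|_{H^1}^2$ the energy. The CH-SD equations of \cite{HT} with stochastic potentials $h_a=\eps\beta_ap_a$ are
\begin{equation}\label{SDE}
dq_a=u(q_a,t)\,dt+\eps\beta_a\,dW_a,\qquad
dp_a=p_a\sum_b p_b\sgn(q_a-q_b)K(q_a-q_b)\,dt ,
\end{equation}
where $W_1,\dots,W_N$ are independent Brownian motions and $\sgn 0=0$. Throughout, \emph{at most one of the constants $\beta_a\ge0$ vanishes}. This includes the choice $\beta_1=0<\beta_2$ simulated in \cite{HT}. Proposition \ref{wp} gives a unique solution $z^\eps=(q^\eps,p^\eps)$ up to a lifetime $\zeta^\eps$.

Let $\cM$ be the set of states with distinct positions and nonzero momenta. In $\cM$, the solutions of \eqref{SDE} with $\eps=0$ give weak solutions of the CH equation \cite{CH,BSS},
\begin{equation}\label{CHeq}
u_t+uu_x+\Pi_x=0,\qquad \Pi=\tfrac12K*\big(u^2+\tfrac12u_x^2\big).
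\end{equation}
An \emph{inversion} is a pair $(a,b)$ with $q_a<q_b$ and $p_a>0>p_b$. A deterministic solution can leave $\cM$ only through collisions of inversions. In such a collision the momenta blow up, and the quantity
\[
E=(p_a-p_b)^2\,|q_b-q_a|
\]
tends to a limit $E^*>0$, which is the energy concentrated at the collision point. We show in Section \ref{sec:coll} that the two particles can emerge, in exchanged order, with any prescribed positive value of $E$.

\subsection{The zero-noise limit}

\begin{definition}[Random multipeakon]\label{def}
The random multipeakon $(q,u)$ starting from $z\in\cM$ follows the deterministic equations between collisions. A pair which enters a collision with energy $E^*$ leaves it with energy $ZE^*$, according to the rule \eqref{jump}. The multipliers $Z$ of the different colliding pairs are independent, with density
\begin{equation}\label{law}
f(v)=\frac{\sqrt2}{\pi}\,\frac{\sqrt v}{1+v^2},\qquad v>0 .
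\end{equation}
\end{definition}

\begin{theorem}[Zero-noise limit of CH-SD]\label{main}
Let the initial states $z^\eps(0)$ converge to $z\in\cM$ as $\eps\to0$, and let $t_*>0$. Then $\PP(\zeta^\eps>t_*)\to1$, and $(q^\eps,u^\eps)$ converges in law in $C\big([0,t_*];\RR^N\times C_0(\RR)\big)$ to the random multipeakon starting from $z$.
\end{theorem}

Here $C_0(\RR)$ carries the supremum norm, and the value given to the path on $\{\zeta^\eps\le t_*\}$ is immaterial. Simultaneous collisions are allowed. The limit does not depend on $\beta_1,\dots,\beta_N$.

\begin{remark}[Comparison with P-SD]\rm
Under P-SD with constant amplitude, all positions receive the same noise. The solution is then a random translate of the deterministic one \cite{HT}. Its energy is constant, and it blows up at the deterministic collision time. By Theorem \ref{main}, the difference between P-SD and CH-SD is of order one however weak the noise may be.
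\end{remark}

\paragraph{Plan of the paper.}
Section \ref{sec:coll} constructs the solutions of \eqref{SDE} and the random multipeakon. Section \ref{sec:wind} obtains \eqref{law} as a hitting distribution for Brownian motion. Section \ref{sec:limit} proves Theorem \ref{main} and draws its consequences. Section \ref{sec:two} treats two peakons at a fixed noise strength, and Section \ref{sec:sum} gives a summary and open problems.

\section{Peakon collisions in one spatial dimension}\label{sec:coll}

\subsection{Stochastic solutions through crossings}

The momentum equation in \eqref{SDE} has a discontinuous drift and no noise, so its solvability needs an argument.

\begin{proposition}[Well-posedness]\label{wp}
For $\eps>0$ and any initial state, \eqref{SDE} has a pathwise unique strong solution up to a lifetime $\zeta^\eps$. It is a Markov process, and $p^\eps$ is unbounded on $[0,\zeta^\eps)$ if $\zeta^\eps<\infty$. The signs of the momenta are constant, and the positions are distinct for almost every $t$.
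\end{proposition}

\begin{proof}
By localisation, we may multiply the drift by a smooth cut-off in $p$. It then has the form $F_0(z)+\sum_{a<b}\sgn(r_{ab})F_{ab}(z)$, where $r_{ab}=q_b-q_a$ and the $F$'s are bounded and Lipschitz. For any solution, $r_{ab}$ is a semimartingale with bounded drift and
\[
d\langle r_{ab}\rangle=\eps^2(\beta_a^2+\beta_b^2)\,dt,\qquad \beta_a^2+\beta_b^2>0 .
\]
It therefore spends zero time at each point, and its local time $L^x_{ab}(t)$ is jointly continuous \cite[Ch.~VI, \S1]{RY}.

Let $z,z'$ be solutions with the same noise and initial state, and set $\Delta(t)=\sup_{[0,t]}|z-z'|$. Suppose that $t_1=\sup\{t:\Delta(t)=0\}$ is finite. The signs of $r_{ab}$ and $r'_{ab}$ can differ only when $|r_{ab}|\le2\Delta$. The noise cancels in $z-z'$, so the occupation times formula gives, for $t>t_1$,
\[
\Delta(t)\le C\Delta(t)\Big[t-t_1+\sum_{a<b}\sup_x\big(L^x_{ab}(t)-L^x_{ab}(t_1)\big)\Big].
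\]
The bracket tends to zero as $t\downarrow t_1$, which is a contradiction. This proves pathwise uniqueness.

For existence, replace $\sgn r$ by $\tanh(nr)$. The drifts are uniformly bounded, so the joint laws of the solutions and the noise are tight. In any limit, $r_{ab}$ again has bounded drift and the quadratic variation above, so it is nonzero for almost every $t$. Dominated convergence then shows that the limit is a weak solution. The Yamada-Watanabe theorem gives a strong solution, and uniqueness gives the Markov property. Finally, $\dot p_a$ is a locally bounded multiple of $p_a$, so the signs are constant.
\end{proof}

The drift is smooth in $\cM$, so Gronwall's inequality has the following consequence.

\begin{lemma}[Weak noise away from collisions]\label{gron}
Suppose the deterministic solutions starting from a compact subset of $\cM$ stay in $\cM$ on $[0,t_1]$. Then, uniformly over these starting points, $\PP(\zeta^\eps>t_1)\to1$, and the maximal distance on $[0,t_1]$ between the stochastic and deterministic solutions tends to zero in probability.
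\end{lemma}

\subsection{Deterministic collisions}

Beals, Sattinger and Szmigielski \cite{BSS} showed by inverse spectral methods that collisions occur only in disjoint peakon-antipeakon pairs. We include a direct proof of the form we need.

\begin{lemma}[Structure of collisions]\label{det}
Suppose a deterministic solution in $\cM$ has finite maximal time $T$. Then there is a nonempty family $I$ of disjoint inversions such that, as $t\uparrow T$:
\begin{enumerate}[(i)]
\item all positions converge, and two have the same limit exactly when they form a pair in $I$;
\item the momenta of the unpaired particles have finite nonzero limits;
\item for $(a,b)\in I$, the sum $p_a+p_b$ converges, $p_a-p_b=2/(T-t)+O(1)$, and $E\to E^*\in(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the particles so that $q_1<\dots<q_N$. The energy is conserved, so $u$ and $\Pi$ are bounded and the positions converge. Differentiating \eqref{CHeq} between the peaks shows that the one-sided slopes $v_a^\pm=u_x(q_a\pm)$ satisfy
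\[
\dot v=-\tfrac12v^2+(u^2-\Pi)(q_a).
\]
Each slope is therefore bounded above, and it either converges or tends to $-\infty$. In the second case $\frac{d}{dt}v^{-1}=\frac12+O(v^{-2})$, which gives $v=-2/(T-t)+O(T-t)$.

We have $2p_a=v_a^--v_a^+$ and $\dot p_a=-\frac12(v_a^-+v_a^+)p_a$. If both slopes at $q_a$ diverged, the first identity would give $p_a\to0$, while the second would make $|p_a|$ increase near $T$. So at most one of them diverges. If neither does, $p_a$ has a finite nonzero limit. The outer slopes $v_1^-=u(q_1)$ and $v_N^+=-u(q_N)$ are bounded.

Put $g_a=q_{a+1}-q_a$. Since $u_{xx}=u$ in this gap, $v_{a+1}^--v_a^+=O(g_a)$ and $\dot g_a=g_a(v_a^++O(1))$. If $v_a^+$ converges, then $g_a$ has a positive limit. If $v_a^+$ diverges, then so does $v_{a+1}^-$, and $g_a/(T-t)^2$ has a finite positive limit. Adjacent gaps therefore cannot both close. For a closing gap,
\[
p_a=\frac1{T-t}+O(1),\qquad p_{a+1}=-\frac1{T-t}+O(1),\qquad 2(p_a+p_{a+1})=v_a^--v_{a+1}^++O(g_a),
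\]
which gives (iii). At least one gap closes, since $T$ is maximal.
\end{proof}

\subsection{Regular variables and the random multipeakon}

Fix a collision as in Lemma \ref{det}. For each pair $i=(a,b)\in I$, with the index $i$ suppressed, put
\begin{equation}\label{vars}
Q=\frac{q_a+q_b}2,\quad P=p_a+p_b,\quad r=q_b-q_a,\quad y=\frac1{p_a-p_b}>0,\quad B=\frac r{y^2}.
\end{equation}
When $r\neq0$, also put $\eta=-y\sgn r$. Then $E=|B|$, the gap is $g=|r|=E\eta^2$, and the right and left members of the pair have momenta $(P\pm\eta^{-1})/2$. Let $\chi$ collect all the $Q_i,P_i$ and the positions and momenta of the unpaired particles. Write $\chi^*$ for its limit at time $T$.

Set $C_g=\cosh(g/2)$ and $S_g=\sinh(g/2)$. To the right ($+$) and to the left ($-$) of the pair, its contribution to $u$ is
\[
e^{-|x-Q|}\big(PC_g\pm\eta^{-1}S_g\big).
\]
This is smooth in $\eta$ and $E$, because $\eta^{-1}S_g=E\eta\,S_g/g$. Let $w$ be the contribution of all the other particles. Near the pair, $w(x)=w_0\cosh(x-Q)+w_1\sinh(x-Q)$, where $w_0,w_1$ are smooth functions of $(\chi,\eta,E)$. The deterministic equations give
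\[
\dot g=\eta^{-1}(1-e^{-g})+2w_1S_g,\qquad
\tfrac{d}{dt}\eta^{-1}=\tfrac12(P^2-\eta^{-2})e^{-g}-\eta^{-1}w_1C_g-Pw_0S_g ,
\]
and hence
\begin{equation}\label{chart}
\begin{aligned}
\dot Q&=\tfrac12P(1+e^{-g})+w_0C_g,\qquad\qquad \dot P=-Pw_1C_g-w_0\,\eta^{-1}S_g,\\
\dot\eta&=\tfrac12(1-P^2\eta^2)e^{-g}+\eta w_1C_g+\eta^2Pw_0S_g,\\
\dot E&=E\Big[E\eta\,\frac{1-(1+g)e^{-g}}{g^2}+\eta P^2e^{-g}+2w_1\Big(\frac{S_g}g-C_g\Big)-2\eta Pw_0S_g\Big].
\end{aligned}
\end{equation}
Together with the equations of the unpaired particles, this is a \emph{smooth} system in $(\chi,\eta,E)$, including at $\eta_i=0$ and $E_i=0$, as long as the different pairs and unpaired particles stay apart. Moreover $\dot\eta_i=\frac12$ at $\eta_i=0$.

The solution arrives at $(\chi^*,0,(E_i^*))$ at time $T$. The collision rule in Definition \ref{def} is to restart \eqref{chart} after the jump
\begin{equation}\label{jump}
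\big(\chi^*,0,(E_i^*)\big)\longmapsto\big(\chi^*,0,(Z_iE_i^*)\big).
\end{equation}
Immediately afterwards all $\eta_i$ are positive, so the state is again in $\cM$ and the inversions in $I$ have been removed. No new inversion is created. The number of collisions is thus finite, and the random multipeakon is defined for all time.

The contribution of a pair to $u$ can be written as
\[
\frac P2\big(K(x-q_a)+K(x-q_b)\big)+\frac1{2y}\big(K(x-q_a)-K(x-q_b)\big),
\]
and the last term is at most $|B|y/2$ in absolute value. Consequently $V=(q,u)\in\RR^N\times C_0(\RR)$ is a continuous function of $(\chi,\eta,E)$, and it is unchanged by \eqref{jump}. If $V^*$ denotes its value at the collision, then
\begin{equation}\label{Vclose}
\|V-V^*\|\le C\big(|\chi-\chi^*|+\max_iy_i\big)\qquad\text{for bounded $\chi$, $y$ and $B$.}
\end{equation}

The energy of a pair alone is $P^2(1+e^{-g})+E(1-e^{-g})/g$, which equals $2P^2+E$ at $\eta=0$. The cross terms are independent of $E$ there. Hence the energies just before and just after the collision are
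\begin{equation}\label{energy}
\|u(T)\|_{H^1}^2+\sum_iE_i^*\qquad\text{and}\qquad\|u(T)\|_{H^1}^2+\sum_iZ_iE_i^* .
\end{equation}
The choice $Z_i=1$ gives the conservative continuation, and the dissipative one corresponds to $Z_i=0$.

\section{The half-winding law}\label{sec:wind}

Let $X$ be a Brownian motion started at $x$. We shall use twice the fact that
\begin{equation}\label{arcsine}
\liminf_{\tau\to\infty}\frac1\tau\int_0^\tau\mathbf 1_{\{X>0\}}\,d\tau'=0\qquad\text{almost surely.}
\end{equation}
Indeed, L\'evy's arcsine law shows that the lower limit is at most any given positive number with positive probability, and the tail $\sigma$-field of $X$ is trivial.

For $x>0$, put
\[
A(\tau)=\int_0^\tau\sgn X(\tau')\,d\tau',\qquad R=\inf\{\tau>0:A(\tau)=0\}.
\]
By \eqref{arcsine}, $R$ is finite. The law of $X(R)$ is a \emph{half-winding} law of the kind first studied by McKean \cite{McK}. It is known from the Wiener-Hopf theory of Brownian additive functionals \cite{LMRW,RW,McG}. For completeness we derive it by the martingale method of those papers.

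\begin{lemma}[Half-winding law]\label{wind}
Almost surely $X(R)<0$, and $Z=-X(R)/x$ has the density \eqref{law}.
\end{lemma}

\begin{proof}
Since $A>0$ on $(0,R)$, we have $Y:=-X(R)\ge0$. For $\lambda>0$, let $\Phi(v)=e^{-\lambda v}$ for $v\ge0$ and $\Phi(v)=\cos\lambda v-\sin\lambda v$ for $v<0$. Then $\Phi$ is $C^1$ and $\Phi''=\lambda^2\sgn(v)\Phi$. Hence $e^{-\lambda^2A/2}\Phi(X)$, stopped at $R$, is a bounded martingale, and
\[
\EE[\cos\lambda Y+\sin\lambda Y]=e^{-\lambda x}.
\]
Multiply by $\lambda^{\nu-1}e^{-\rho\lambda}/\Gamma(\nu)$, with $0<\nu<1$ and $\rho>0$, and integrate over $\lambda$. This gives
\[
\EE\big[(\rho^2+Y^2)^{-\nu/2}(\cos\nu\vartheta+\sin\nu\vartheta)\big]=(\rho+x)^{-\nu},\qquad\vartheta=\arctan(Y/\rho).
\]
The trigonometric factor lies in $[1,\sqrt2]$. Letting $\rho\downarrow0$, Fatou's lemma gives $\EE Y^{-\nu}<\infty$, so $Y>0$ almost surely. Dominated convergence then gives
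\[
\EE Z^{-\nu}=\frac1{\cos(\pi\nu/2)+\sin(\pi\nu/2)}.
\]
The integral $\int_0^\infty v^{k-1}(1+v^2)^{-1}dv=\pi/(2\sin(\pi k/2))$, with $k=\frac32-\nu$, shows that \eqref{law} has the same moments. The moments for $0<\nu<1$ determine the law.
\end{proof}

\section{The zero-noise limit}\label{sec:limit}

\subsection{Passage through a collision}

The link with Section \ref{sec:wind} is as follows. Near a collision, $B$ is almost a martingale. On the clock given by its quadratic variation, a multiple of $y^{-3}$ changes at a rate close to $\sgn B$. The collision begins and ends when that multiple is close to zero. The next proposition makes this precise.

\begin{proposition}[Collision layer]\label{layer}
Let $z^\eps(0)\to z\in\cM$, and let $T<\infty$ be the first collision time of the deterministic solution from $z$. Fix $\alpha,\omega\in(0,1)$. For every sufficiently small $\delta>0$, and then every sufficiently small $\eps$, an enlargement of the probability space carries independent variables $(Z_i)_{i\in I}$ with density \eqref{law} such that, with probability at least $1-\alpha$:
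\begin{enumerate}[(a)]
\item $\zeta^\eps>T+\delta$, and $\|V^\eps-V^*\|\le\omega$ on $[T-\delta,T+\delta]$;
\item at time $T+\delta$, we have $|\chi-\chi^*|\le\omega$, $\ \delta/4\le\eta_i\le\omega$ and $|E_i-Z_iE_i^*|\le\omega$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: good Brownian paths.} Consider Brownian motions $X_i$ started at $E_i^*$, with $A_i$ and $R_i$ as in Section \ref{sec:wind}. Almost surely $X_i(R_i)<0$, $A_i>0$ on $(0,R_i)$, and the zero set of $X_i$ has measure zero. We can therefore choose, in this order, $\Lambda$ large, $\gamma\in(0,1)$, $\ell\in(0,\gamma)$ and $\mu\in(0,\omega/2)$ so that, with probability at least $1-\alpha/2$, the following hold for all $i$:
\begin{enumerate}[(G1)]
\item $2\gamma<R_i\le\Lambda-2$, and $|X_i|\le\Lambda-1$ on $[0,R_i+1]$;
\item $X_i>\mu$ on $[0,\gamma]$, while $X_i<-\mu$ and $|X_i-X_i(R_i)|\le\omega/2$ on $[R_i-\gamma,R_i+\gamma]$;
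\item $A_i\ge\ell$ on $[\gamma,R_i-\gamma]$;
\item the set $\{\tau\le\Lambda:|X_i(\tau)|\le\mu\}$ has measure at most $\ell/16$.
\end{enumerate}
Below, $C$ and the constants in $O(\cdot)$ may depend on these choices, but not on $\delta$ or $\eps$.

\emph{Step 2: the equations in the layer.} Put $t_0=T-\delta$. By Lemma \ref{gron} and \eqref{chart}, with probability tending to one as $\eps\to0$, we have $\zeta^\eps>t_0$ and
\begin{equation}\label{entry}
\chi(t_0)=\chi^*+O(\delta),\qquad B_i(t_0)=E_i^*+O(\delta),\qquad y_i(t_0)=\tfrac12\delta+O(\delta^2).
\end{equation}
For $i=(a,b)$, set $\kappa_i=\beta_a^2+\beta_b^2$ and define
\[
\tau_i(t)=\eps^2\kappa_i\int_{t_0}^ty_i^{-4}\,dt',\qquad \widehat A_i(t)=\tfrac23\eps^2\kappa_i\,y_i(t)^{-3}.
\]
Fix a small closed ball about $\chi^*$ in which the centres of the pairs and the unpaired particles stay apart. Let $\theta$ be the first time after $t_0$ at which $\chi$ reaches its boundary, or $t=(T+\delta)\wedge\zeta^\eps$, or, for some $i$,
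\[
|B_i|=\Lambda,\qquad y_i=2\delta\qquad\text{or}\qquad\tau_i=\Lambda .
\]
If \eqref{entry} fails, put $\theta=t_0$.

The variables $\chi$ and $B_i$ are linear in the positions, and the momenta have finite variation, so there are no It\^o corrections. Since $r_i\ne0$ for almost every $t$, the drifts are given by \eqref{chart}. Before $\theta$, therefore, $\chi$ has bounded drift and additive noise of order $\eps$, and
\begin{equation}\label{layereq}
dB_i=O(1)\,dt+\eps y_i^{-2}(\beta_b\,dW_b-\beta_a\,dW_a),\qquad
dy_i=-\tfrac12\sgn(B_i)\,(1+O(\delta))\,dt .
\end{equation}
The second equation is equivalent to
\begin{equation}\label{Ahat}
d\widehat A_i=\sgn(B_i)\,(1+O(\delta))\,d\tau_i .
\end{equation}
As $\tau_i\le\Lambda$, it follows that $\widehat A_i$ is bounded before $\theta$. So are the momenta, and hence $\theta<\zeta^\eps$ when \eqref{entry} holds.

The martingale part of $B_i$, stopped at $\theta$, has quadratic variation $\tau_i(t\wedge\theta)$. These martingales are mutually orthogonal, because the pairs are disjoint. By Knight's theorem \cite[Ch.~V, \S1]{RY}, on an enlarged space they equal $X_i(\tau_i(t\wedge\theta))-E_i^*$, for \emph{independent} Brownian motions $X_i$ started at $E_i^*$. Define $Z_i=-X_i(R_i)/E_i^*$. By Lemma \ref{wind}, these variables have the required law.

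From now on we work on the event that (G1)--(G4) and \eqref{entry} hold and that $\eps|W(t)-W(t_0)|\le\delta$ on $[t_0,T+\delta]$. For small $\eps$ its probability is at least $1-\alpha$. We drop the index $i$.

\emph{Step 3: the solution survives the layer.} For small $\delta$ and $t_0\le t\le\theta$, equations \eqref{entry} and \eqref{layereq} give
\begin{equation}\label{BX}
|B(t)-X(\tau(t))|\le C\delta\le\mu .
\end{equation}
Thus $B$ and $X(\tau)$ have the same sign whenever $|X(\tau)|>\mu$. By \eqref{Ahat} and (G4),
\begin{equation}\label{AA}
|\widehat A(t)-A(\tau(t))|\le\widehat A(t_0)+C\delta\Lambda+\ell/8\le\ell/2 ,
\end{equation}
if first $\delta$ and then $\eps$ is small, because $\widehat A(t_0)=O(\eps^2\delta^{-3})$.

Now $\widehat A>0$, whereas $A(R+\gamma)=-\gamma<-\ell$ by (G2). So \eqref{AA} forces $\tau<R+\gamma<\Lambda$ up to time $\theta$. Then (G1) and \eqref{BX} give $|B|<\Lambda$. Also $y\le\frac32\delta+O(\delta^2)<2\delta$ and $|\chi-\chi^*|\le C\delta$. Hence $\theta=T+\delta$, and (a) follows from \eqref{Vclose}.

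\emph{Step 4: the solution leaves the layer.} While $\tau\le\gamma$, we have $B>0$ by (G2) and \eqref{BX}. The positive quantity $y$ then decreases at rate $\frac12+O(\delta)$, so this stage lasts at most $\delta+O(\delta^2)$.

While $\gamma\le\tau\le R-\gamma$, we have $\widehat A\ge\ell/2$ by (G3) and \eqref{AA}. Then $y\le C\eps^{2/3}$ and $\dot\tau\ge\eps^{-2/3}/C$, so this stage lasts at most $C\eps^{2/3}$.

It follows that $R-\gamma\le\tau<R+\gamma$ throughout $[T+\delta/4,T+\delta]$. On this interval $B<0$, so $y$ increases at a rate of at least $\frac13$. At time $T+\delta$ we obtain
\[
\delta/4\le\eta=y\le2\delta,\qquad |E-ZE^*|=|B-X(R)|\le\mu+\omega/2\le\omega .
\]
This proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We must show that
\begin{equation}\label{goal}
\EE[F(V^\eps);\,\zeta^\eps>t_*]\longrightarrow\EE F(V)
\end{equation}
for every bounded continuous functional $F$, where $V$ is the random multipeakon. We use induction on the number of inversions of $z$, for all $t_*$ and all convergent families of initial states at once.

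If the deterministic solution never leaves $\cM$, then Lemma \ref{gron} gives \eqref{goal}. By Lemma \ref{det}, this covers the case with no inversions. Otherwise let $T$ be the first collision time. By increasing $t_*$, we may assume $t_*>T+1$.

Let $\cU$ be the open set of points $(\chi,\eta,E)$ at which:
\begin{itemize}
\item the intervals spanned by the pairs, and the unpaired particles, are disjoint and ordered as in $z$;
\item the unpaired momenta have the same signs as in $z$;
\item $E_i>0$, $|P_i\eta_i|<1$ and $\dot\eta_i>\frac14$ for every $i$, with $\dot\eta_i$ given by \eqref{chart}.
\end{itemize}
A point of $\cU$ with all $\eta_i>0$ is a state in $\cM$ with fewer inversions than $z$. For $0<h<1$, let $G_h\subset(0,\infty)^I$ be the set of multipliers $Z=(Z_i)$ for which the solution of \eqref{chart} issuing from \eqref{jump} stays in $\cU$ on $[T,T+h]$. This set is open, and it increases to $(0,\infty)^I$ as $h\downarrow0$.

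\emph{Coupling up to time $T+h$.} Fix $h$ and $\alpha>0$. Choose a compact set $G'\subset G_h$ with $\PP(Z\in G_h\setminus G')\le\alpha$. Apply Proposition \ref{layer}, and use its multipliers for the first collision of $V$.

The system \eqref{chart} is smooth. Hence, if $\omega$ and $\delta$ are small enough and $Z\in G'$, the deterministic solution from any point satisfying (b) stays in $\cU$ on $[T+\delta,T+h]$, and it is as close as we wish to the trajectory of the random multipeakon. Along it, $\eta_i\ge\delta/4$. For fixed $\delta$, these starting points therefore form a compact subset of $\cM$ to which Lemma \ref{gron} applies. By the Markov property at $T+\delta$, the probability that $z^\eps$ lies in this set at that time and then strays from its deterministic trajectory tends to zero with $\eps$.

On $[0,T-\delta]$ we use Lemma \ref{gron} directly. On $[T-\delta,T+\delta]$, both $V^\eps$ and $V$ are close to $V^*$. Thus, for small $\eps$ and outside an event of probability $3\alpha$, the condition $Z\in G_h$ implies
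\[
\zeta^\eps>T+h,\qquad\sup_{[0,T+h]}\|V^\eps-V\|\le\alpha,\qquad|z^\eps(T+h)-z(T+h)|\le\alpha ,
\]
where $z(T+h)$ is the state of the random multipeakon. We may let $\alpha$ tend to zero sufficiently slowly with $\eps$.

\emph{Restarting at time $T+h$.} By the Markov property on the original probability space, the left side of \eqref{goal} equals
\[
\EE\big[\Psi_\eps\big(V^\eps|_{[0,T+h]},z^\eps(T+h)\big);\,\zeta^\eps>T+h\big].
\]
Here $\Psi_\eps(v,z')$ is the expectation of $F$ on the path $v$ continued by a new solution from $z'$, with value zero if that solution explodes by time $t_*$. Define $\Psi$ in the same way from the random multipeakon. The induction hypothesis gives $\Psi_\eps(v_\eps,z'_\eps)\to\Psi(v,z')$ whenever $v_\eps\to v$ and $z'_\eps\to z'\in\cM$, provided $z'$ has fewer inversions than $z$. The coupling and the extended continuous mapping theorem \cite[Theorem 4.27]{Ka}, applied on $\{Z\in G_h\}$, now give
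\[
\limsup_{\eps\to0}\big|\EE[F(V^\eps);\,\zeta^\eps>t_*]-\EE F(V)\big|\le2\|F\|_\infty\,\PP(Z\notin G_h).
\]
Letting $h\downarrow0$ proves \eqref{goal}. \qed

\subsection{Energy and order in the limit}

\begin{corollary}[Properties of the limit]\label{cor}\
\begin{enumerate}[(i)]
\item The limit $u$ is almost surely a global weak solution of the deterministic equation \eqref{CHeq}. Each multiplier satisfies
\[
\PP(Z=1)=0,\qquad\PP(Z>1)=\frac12+\frac{\log(1+\sqrt2)}\pi\approx0.78,\qquad\EE Z=\infty .
\]
\item In the limit, each initial inversion collides exactly once and exchanges order. For any other pair of particles, the probability of meeting before $t_*$ tends to zero with $\eps$.
\item Let $N=2$, with initial data $q_1<q_2$ and $p_1>0>p_2$, total momentum $P$, profile $u_0$ and collision time $T$. For every $t>T$,
\[
\|u^\eps(t)\|_{H^1}^2\longrightarrow2P^2+Z\big(\|u_0\|_{H^1}^2-2P^2\big)\quad\text{in law},\qquad \EE\|u^\eps(t)\|_{H^1}^2\longrightarrow\infty .
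\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The function $u$ is continuous, is bounded in $H^1$, and solves \eqref{CHeq} away from finitely many times. It is therefore a weak solution across those times as well. The substitution $v=k^{-2}$ gives $\PP(Z>1)=\frac{2\sqrt2}\pi\int_0^1(1+k^4)^{-1}dk$, which has the stated value. The mean is infinite because $f(v)$ decays like $v^{-3/2}$.

(ii) In every deterministic multipeakon solution, the antipeakons lie to the left of the peakons at large positive times \cite[\S6]{BSS}. So no inversion remains after the last collision. Only inversions collide, and none is created. The other pairs thus stay a positive distance apart on $[0,t_*]$ in the limit, and Theorem \ref{main} gives the claim.

(iii) There is just one collision, at which $\|u(T)\|_{H^1}^2=2P^2$. When the positions are distinct, $p$ is a continuous function of $(q,u)$, because the matrix $K(q_a-q_b)$ is invertible. The first limit now follows from Theorem \ref{main} and \eqref{energy}, and the second from Fatou's lemma.
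\end{proof}

\section{Two-peakon dynamics}\label{sec:two}

We now fix the noise strength and take $N=2$. The total momentum $P=p_1+p_2$ is constant. Put
\[
r=q_2-q_1,\qquad s=p_1-p_2,\qquad D=s^2-P^2=-4p_1p_2,\qquad\sigma^2=\eps^2(\beta_1^2+\beta_2^2).
\]
With $K=K(r)$ and a standard Brownian motion $W$, equations \eqref{SDE} give
\begin{equation}\label{two}
dr=-s(1-K)\,dt+\sigma\,dW,\qquad ds=\tfrac12D\sgn(r)K\,dt .
\end{equation}
Let $\varphi(r)=\sgn(r)(1-K)$, so that $\varphi'=K$ and $\varphi''=-\sgn(r)K$. It\^o's formula yields an exact local martingale,
\begin{equation}\label{mart}
M=D\varphi(r)+\sigma^2s,\qquad dM=\sigma DK\,dW .
\end{equation}
A subscript $0$ will denote an initial value.

\begin{theorem}[Blow-up and crossing for two peakons]\label{twothm}
Let $N=2$ and $\sigma>0$.
\begin{enumerate}[(i)]
\item For all initial data, $\zeta^\eps=\infty$ almost surely. If $r_0>0$ and $p_1>0>p_2$, the two particles cross almost surely.
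\item If $r_0>0$ and $p_1,p_2>0$, then
\[
0<\PP\big(r(t)<0\text{ for some }t\big)\le\exp\Big(-\frac{3\,(J-2P\sigma^2)_+^2}{16\,\sigma^2P^3}\Big),\qquad J=|D_0|(1-e^{-r_0}).
\]
\item If in addition $s_0>0$, so that the faster peakon starts behind, then
\[
\PP\big(r(t)\to-\infty\text{ as }t\to\infty\big)\ge1-\frac{256\,P^4}{s_0^3\,\sigma^2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $p_1p_2\ge0$, then $|s|\le|P|$ and there is no explosion. Otherwise label the particles so that $s>|P|$, and suppose $\zeta=\zeta^\eps<\infty$. Then $s$ is unbounded and $|\dot s|\le s^2/2$, so $s\ge2/(\zeta-t)$.

The process $r-\sigma W$ is nonincreasing, so $r$ has a limit in $[-\infty,\infty)$ at $\zeta$. A positive limit is impossible, because $\int^\zeta s\,dt=\infty$. A negative limit would make $s$ eventually decrease. Hence $r\to0$, and so $\langle M\rangle\to\infty$ at $\zeta$.

Write $M=X(\langle M\rangle)$ with $X$ a Brownian motion. By \eqref{two} and \eqref{mart},
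\[
d\big(\tfrac13s^3-P^2s\big)=\frac{\sgn r}{2\sigma^2K}\,d\langle M\rangle .
\]
Near $\zeta$ we have $\frac12\le K\le1$. Also, $M\le0$ implies $r<0$. The right side is therefore at most
\[
\frac1{2\sigma^2}\big(2\cdot\mathbf 1_{\{M>0\}}-\mathbf 1_{\{M\le0\}}\big)\,d\langle M\rangle .
\]
By \eqref{arcsine}, the integral of this expression has lower limit $-\infty$. This contradicts $s\to\infty$. Almost sure crossing follows from $r\le r_0+\sigma W$.

(ii) Positivity follows from $r\le r_0+Pt+\sigma W$. Let $T_c$ be the first zero of $r$. Before $T_c$ the variable $s\in(-P,P)$ decreases, and $d\langle M\rangle=2\sigma^2|D|K\,|ds|$. Hence
\[
\langle M\rangle_{T_c}\le2\sigma^2\int_{-P}^P(P^2-s^2)\,ds=\tfrac83\sigma^2P^3 .
\]
If $T_c<\infty$, then $M_{T_c}-M_0\ge J-2P\sigma^2$. The exponential martingale inequality gives the upper bound.

(iii) The bound is trivial unless $\sigma^2\ge8P^2/s_0$, which we assume. Put $c=s_0/2$ and $\lambda=c/\sigma^2\le\frac14$, and let $\theta$ be the first time at which $s=c$. Define
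\[
k(r)=\begin{cases}e^{-r},&r\ge0,\\ 2e^{\lambda r}-e^r,&r<0,\end{cases}
\qquad\qquad\psi(r)=\frac4{\sigma^2}\int_{-\infty}^rk ,
\]
so that $0\le\psi\le8/c$. Before $\theta$, the drift of $\psi(r)$ is at most $2k'-4\lambda(1-K)k$. For $r>0$ this is at most $-2K$. For $r<0$ we have $k\ge e^{\lambda r}$, so it is at most $-2e^r+4\lambda e^{(1+\lambda)r}\le-K$. Therefore
\[
\EE\int_0^\theta K\,dt\le\frac{16}{s_0},\qquad\EE\langle M\rangle_\theta\le\frac{16\,\sigma^2P^4}{s_0}.
\]
On $\{\theta<\infty\}$ we have $|M_\theta-M_0|\ge\sigma^2c-2P^2\ge\sigma^2s_0/4$. Chebyshev's inequality gives $\PP(\theta<\infty)\le256P^4/(s_0^3\sigma^2)$. On $\{\theta=\infty\}$, almost surely,
\[
r(t)\le r_0-ct+c\int_0^\infty K\,dt'+\sigma W(t)\longrightarrow-\infty .\qedhere
\]
\end{proof}

\begin{remark}[Comparison with the simulations]\rm
Parts (ii) and (iii) prove, for peakons, the interpenetration observed in \cite{HT} and the approach of its probability to one. The order of the peakons was recorded there at a large fixed time, whereas (iii) concerns their final order.
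\end{remark}

\section{Summary}\label{sec:sum}

Weak CH-SD noise acts very differently on the two kinds of peakon interaction. In overtaking collisions, crossings become rare as the noise vanishes. In peakon-antipeakon collisions, the particles cross and the energy changes by a random amount of order one. The limit is a random weak solution of the deterministic CH equation, described completely by the density \eqref{law}. Since it can both gain and lose energy, it lies outside the conservative, dissipative and interpolating classes. Thus the sensitivity to the choice of stochastic model, which Holm and Tyranowski found at finite noise strength, persists in the zero-noise limit.

Several questions remain open. For $N\ge3$ with mixed signs we have proved that $\zeta^\eps\to\infty$ in probability, but not that $\zeta^\eps=\infty$ at a fixed noise strength. We have not treated position-dependent stochastic potentials or the Gaussian pulsons of \cite{HT}. Nor have we proved the limiting crossing probability $\frac12$ which the simulations there suggest for equal initial momenta.

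\end{document}
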